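\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}

\title[Optimal Constants in the Strong Wulff Inequality]{Optimal Constants in the Strong Quantitative Wulff Inequality at Small Deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every surface tension with centered Wulff shape, the oscillation index and the asymmetry of a set with small deficit are shown to satisfy $\beta^2\le(n+o(1))\delta$ and $\alpha^2\le 2n^2\delta$, uniformly in the surface tension. The first constant is optimal in every dimension and the second in every even dimension. This sharpens the crystalline result of \cite{DeMason} and extends it to all surface tensions.
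\end{abstract}
\maketitle

\section{Introduction}
In Wulff's model \cite{Wulff}, a crystal takes the shape that minimizes an orientation-dependent surface energy at fixed volume. Let $n\ge2$. A \emph{surface tension} is a convex, positively $1$-homogeneous function $f:\R^n\to[0,\infty)$ that is positive away from the origin. It is the support function of a convex body $K$, the \emph{Wulff shape}, and is called \emph{crystalline} when $K$ is a polytope. The \emph{anisotropic perimeter} of a set of finite perimeter $E$ is
\[
\Phi(E)=\int_{\partial^*E}f(\nu_E)\dH .
\]
We always assume $0<|E|<\infty$. The Wulff inequality says that the \emph{deficit}
\[
\delta_\Phi(E)=\frac{\Phi(E)}{n|K|^{1/n}|E|^{(n-1)/n}}-1
\]
is non-negative. It vanishes only on translates of dilates of $K$.

The distance from $E$ to these minimizers is usually measured in two ways. The \emph{asymmetry} compares volumes,
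\[
\alpha_\Phi(E)=\min\Big\{\frac{|E\Delta(rK+y)|}{|E|}\ \Big|\ |rK|=|E|,\ y\in\R^n\Big\},
\]
while the \emph{oscillation index} also compares normals. Writing $f_*$ for the gauge function of $K$, it is given by
\[
\beta_\Phi(E)^2=\inf_{y\in\R^n}\frac1{n|K|^{1/n}|E|^{(n-1)/n}}\int_{\partial^*E}\Big(f(\nu_E)-\frac{(x-y)\cdot\nu_E}{f_*(x-y)}\Big)\dH .
\]

The estimate $\alpha_\Phi^2\le C(n)\delta_\Phi$ was proven in \cite{FuMP} for the Euclidean perimeter and in \cite{FiMP} for all surface tensions. The growth of $C(n)$ for convex sets is studied in \cite{Segal,Har,KM}. The strong form
\begin{equation}\label{strong}
\alpha_\Phi(E)^2+\beta_\Phi(E)^2\le C\,\delta_\Phi(E)
\end{equation}
is due to Fusco and Julin \cite{FJ} in the Euclidean case. Neumayer \cite{Neumayer} obtained it for uniformly elliptic surface tensions and for planar crystalline ones, and DeMason \cite{DeMason} for crystalline ones in every dimension. In the last two works $C$ depends on $K$, and in all three it comes from an argument by contradiction and is not identified.

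For low-energy states, the relevant constant is the best one among sets of small deficit. For the Euclidean asymmetry in the plane, this constant was determined in \cite{CL}. Here we study the same question for \eqref{strong}, in all dimensions and over all surface tensions.

Translating $K$ changes $f_*$ but not $\Phi$, so the position of the origin matters for $\beta_\Phi$. If $\bar x$ is the barycenter of $K$, we set
\[
\sigma=\max_{\nu\in S^{n-1}}\frac{f(\nu)-\bar x\cdot\nu}{f(\nu)}\ \ge 1 .
\]
We have $\sigma=1$ exactly when $K$ is \emph{centered}, that is $\bar x=0$. This is the case whenever $f$ is a norm. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be any surface tension on $\R^n$ and $E$ a set of finite perimeter.
\begin{enumerate}
\item[i)] For every $\eps>0$ there is $\delta_1(n,\sigma,\eps)>0$ such that $\delta_\Phi(E)\le\delta_1$ implies
\[
\beta_\Phi(E)^2\le\big(1+(n-1)\sigma+\eps\big)\,\delta_\Phi(E).
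\]
In particular, $\beta_\Phi(E)^2\le(n+\eps)\delta_\Phi(E)$ when $K$ is centered.
\item[ii)] There is $\delta_0(n)>0$ such that $\delta_\Phi(E)\le\delta_0$ implies
\[
\alpha_\Phi(E)^2\le 2n^2\,\delta_\Phi(E).
\]
\item[iii)] For $K=[-1,1]^n$ there are boxes along which $\delta_\Phi\to0$ and $\beta_\Phi^2/\delta_\Phi\to n$, while $\alpha_\Phi^2/\delta_\Phi$ tends to $2n^2$ if $n$ is even and to $2n^2-2$ if $n$ is odd.
\end{enumerate}
\end{thm}

Thus, over centered Wulff shapes and as the deficit tends to zero, the best constant for the oscillation index is $n$ in every dimension. The best constant in \eqref{strong} is $2n^2+n$ for even $n$, and lies in $[2n^2+n-2,\,2n^2+n]$ for odd $n$. The same values hold if one only considers crystalline norms. Since $\alpha_\Phi\le2$ and $\beta_\Phi^2\le1+\delta_\Phi$, the theorem also gives \eqref{strong} for all sets and all surface tensions, with $C=C(n,\sigma)$.

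The strongest statement one could hope for is that $\beta_\Phi^2\le n\delta_\Phi$ and $\alpha_\Phi^2\le2n^2\delta_\Phi$ for all sets when $K$ is centered. We do not prove this: our argument needs the smallness of the deficit, and the $\eps$ in i). We also make no claim of optimality for $\sigma>1$.

We now describe the proof. The argument in \cite{DeMason} rests on a theorem of Figalli and Zhang \cite{FZ}. For crystalline $f$, it replaces a set $E$ near $K$ by a polytope $L$ parallel to $K$ with $\Phi(E)-\Phi(L)\ge c(n,K)|E\Delta L|$.We prove a replacement theorem of this type for every $K$, with constants depending only on $n$. The price is that $K$ must be trimmed as well. For a convex body $K$ with support function $h_K$, write $\Phi_K(E)=\int_{\partial^*E}h_K(\nu_E)\dH$. We call $(K,E)$ a \emph{pair} if $|E|=|K|$, and set
\[
\D(K,E)=\Phi_K(E)-n|E|=n|E|\,\delta_{\Phi_K}(E).
\]
Convex bodies $K,L$ are \emph{$\eta$-pinched} if both functions $\eta h_K\pm(h_L-h_K)$ are convex. This condition takes the place of being parallel.

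\begin{thm}\label{replace}
There are $\kappa_0(n),C(n)>0$ with the following property. Let $0<\kappa\le\kappa_0$ and let $(K,E)$ be a pair with $\D(K,E)\le\kappa|K|/2$. Then there are convex bodies $K'\subset K$ and $L\subset\overline{\operatorname{conv}}\,E$, with $|K'|=|L|\ge|K|/2$, which are $C\kappa^{1/(2n)}$-pinched and satisfy
\[
\D(K',L)+\frac\kappa2\big(|K\setminus K'|+|E\Delta L|\big)\le\D(K,E).
\]
\end{thm}

To prove it, we cut caps of equal volume from $K$ and $E$ for as long as this pays off. Such cuts go back to Hadwiger and Ohmann \cite{HO}, and related partitions are used for Brunn--Minkowski stability in \cite{FHT}. When no cut pays off, $E$ resembles $K$ in every cap at every scale, and we show that passing to the convex hull then lowers the perimeter.

For convex bodies, the sharp constants come from the logarithmic Brunn--Minkowski inequality. It was conjectured in \cite{BLYZ} for symmetric bodies, proven for them in \cite{OAI}, and extended to centered bodies in \cite{LSX}. The idea that inequalities of this kind improve stability constants for convex bodies is due to Kolesnikov and Milman \cite{KM}.

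Section \ref{prelim} collects the results we use. Section \ref{secreplace} proves Theorem \ref{replace}, Section \ref{secconvex} treats convex bodies, and Section \ref{secmain} proves Theorem \ref{main}. Unless stated otherwise, $c,C>0$ depend only on $n$.

\section{Summary of Relevant Results}\label{prelim}
\subsection{Anisotropic quantities}
We refer to \cite{Maggi} for sets of finite perimeter. The quantity $\Phi_K(E)$ is unchanged by translating $K$ or $E$, and is additive in $K$ under Minkowski sums. It is lower semicontinuous in $E$, and
\[
\Phi_K(E\cup F)+\Phi_K(E\cap F)\le\Phi_K(E)+\Phi_K(F).
\]

\begin{known}[{\cite[Theorem 1.1]{FiMP}}]\label{FMP}
For every pair $(K,E)$ there is $y\in\R^n$ such that $|E\Delta(K+y)|^2\le C|K|\,\D(K,E)$.
\end{known}

Let $\gamma(E)=\sup_y\int_E f_*(x-y)^{-1}dx$. This quantity is subadditive and $(n-1)$-homogeneous. At fixed volume it is maximized by dilates of $K$, and $(n-1)\gamma(K)=n|K|$; see \cite[Section 2]{Neumayer}. If $|E|=|K|=1$, the divergence theorem gives
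\begin{equation}\label{beta}
n\beta_\Phi(E)^2=\D(K,E)+(n-1)\big(\gamma(K)-\gamma(E)\big).
\end{equation}
Since $f_*\le1$ exactly on $K$, we also have
\begin{equation}\label{gamma}
\gamma(K)-\gamma(E)=\inf_y\int_{K\Delta(E-y)}\Big|\frac1{f_*}-1\Big|\,dx .
\end{equation}

\subsection{Convex bodies}
We refer to \cite{Schneider} for the following facts. Let $S_K$ be the surface area measure of $K$, and $\|\cdot\|_K$ its gauge when $0\in\operatorname{int}K$. If $K$ is centered then $-K\subset nK$. Consequently, if also $F\subset 2K$ and $|F\Delta K|\le\ell|K|$ with $\ell\le 1/2$, the barycenter of $F$ lies in $C\ell K$.

For $h>0$ continuous on $S^{n-1}$, let $[h]=\{x\mid x\cdot\nu\le h(\nu)\text{ for all }\nu\}$. Alexandrov's lemma states that, if $0\in\operatorname{int}K$ and $(h_t-h_K)/t\to g$ uniformly, then
\begin{equation}\label{alex}
\big|[h_t]\big|=|K|+t\int g\,dS_K+o(t).
\end{equation}

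A convex body is determined up to translation by $S_K$, and depends continuously on it. Every measure on $S^{n-1}$ with smooth positive density and zero barycenter is the surface area measure of a \emph{smooth} body, meaning a $C^\infty$ body with positive curvature \cite{CY}. By the implicit function theorem, this body depends smoothly on parameters once its barycenter is fixed.

Let $K_t$ be a smooth family of smooth bodies containing $0$ in their interiors. Let $h_t$ and $R_t$ be their support and radial functions, and let $\nu_t(u)$ be the normal at $R_t(u)u$. Differentiating $1/R_t(u)=\max_\nu u\cdot\nu/h_t(\nu)$ and comparing volumes of cones gives
\begin{equation}\label{radial}
\partial_t\log R_t=(\partial_t\log h_t)\circ\nu_t,\qquad (\nu_t)_\#\big(R_t^n\,du\big)=h_t\,dS_{K_t}.
\end{equation}

\begin{known}[\cite{OAI} for symmetric bodies, \cite{LSX} in general]\label{logBM}
If $K,L$ are centered convex bodies and $0\le t\le1$, then $\big|[h_K^{1-t}h_L^t]\big|\ge|K|^{1-t}|L|^t$.
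\end{known}

Differentiating at $t=0$ with \eqref{alex}, we get for centered bodies of equal volume
\begin{equation}\label{logM}
\int\log\frac{h_L}{h_K}\ h_K\,dS_K\ge0 .
\end{equation}

\section{Replacement by Pinched Convex Bodies}\label{secreplace}
\subsection{Cutting off caps}
Let $(K,E)$ be a pair, $\theta\ne0$ and $0<V<|K|$. Choose levels $a=a(\theta,V)$ and $b=b(\theta,V)$ so that the \emph{caps}
\[
K(\theta,V)=K\cap\{x\cdot\theta\ge a\},\qquad E(\theta,V)=E\cap\{x\cdot\theta\ge b\}
\]
have volume $V$. The level $b$ need not be unique, and what follows holds for any choice. For $V=|K|$ the caps are $K$ and $E$ themselves. We say that the pair is \emph{$\kappa$-good} if
\[
\D\big(K(\theta,V),E(\theta,V)\big)\le\kappa V\qquad\text{for all }\theta\ne0\text{ and }0<V\le|K|.
\]

\begin{lem}\label{cut}
If $\D(K,E)\le\kappa|K|/2$, there is a $\kappa$-good pair $(K',E')$ with $K'\subset K$, $E'\subset E$, $|K'|\ge|K|/2$ and
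\[
\D(K',E')+\kappa|E\setminus E'|\le\D(K,E).
\]
\end{lem}
\begin{proof}
We first claim that, for any pair, caps $K^+,E^+$ of equal volume and the opposite caps $K^-,E^-$ satisfy
\begin{equation}\label{HO}
\D(K^+,E^+)+\D(K^-,E^-)\le\D(K,E).
\end{equation}
Translate $K$ and $E$ so that $a=b=0$ and $0\in K$. Then $h_K\ge0$, $h_{K^\pm}\le h_K$ and $h_{K^\pm}(\mp\theta)=0$. The part of $\partial^*E^\pm$ in the cutting hyperplane has normal $\mp\theta/|\theta|$, so it contributes nothing to $\Phi_{K^\pm}(E^\pm)$. The remaining parts are disjoint subsets of $\partial^*E$. This proves \eqref{HO}.

Now minimize $\D(K',E')-\kappa|E'|$ over pairs with $K'\subset K$ and $E'\subset E$. Along a minimizing sequence we may assume that the value is at most $\D(K,E)-\kappa|K|\le-\kappa|K|/2$. Hence $|K'|\ge|K|/2$ and $\Phi_{K'}(E')\le n|K|$. The bodies $K'$ then contain balls of a fixed radius, so the sets $E'$ have bounded perimeter. Blaschke's theorem, compactness of subsets of $E$ with bounded perimeter, and lower semicontinuity give a minimizer $(K',E')$.

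Comparison with $(K,E)$ gives the stated inequality, and also $\D(K',E')\le\kappa|E'|$. If we remove caps of volume $V<|K'|$ from the minimizer, then $\D$ drops by at most $\kappa V$. By \eqref{HO}, the removed caps have $\D\le\kappa V$.
\end{proof}

\subsection{The convex hull of a good pair}
We will repeatedly use the following observation. Suppose that $x\cdot\theta$ ranges over an interval of length $t$ on a convex body $P$, and that $J$ is a subinterval of length $st$. Then
\begin{equation}\label{slab}
|P\cap\{x\cdot\theta\in J\}|\ge s^n|P|,
\end{equation}
because this slab contains the image of $P$ under a homothety of ratio $s$ about a suitable point of $P$.

\begin{prop}\label{hull}
Let $(K,E)$ be $\kappa$-good with $\kappa\le\kappa_0(n)$, and let $M$ be the smallest closed convex set containing $E$ up to a null set. Then $M$ is bounded and, with $\eta=C\kappa^{1/(2n)}$,
\begin{enumerate}
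\item[i)] $K$ and $M$ are $\eta$-pinched;
\item[ii)] $|(M\setminus E)\cap H|\le C\eta|M\cap H|$ whenever $H$ is a half-space or $\R^n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tau=C\kappa^{1/(2n)}$. By Theorem \ref{FMP}, for every $\theta$ and $V$ there is $y$ with
\begin{equation}\label{capclose}
\big|E(\theta,V)\Delta(K(\theta,V)+y)\big|\le\tau^nV .
\end{equation}
Let $t(\theta,V)$ be the oscillation of $x\cdot\theta$ on $K(\theta,V)$. Applying \eqref{slab} to the two halves of this cap gives
\begin{equation}\label{double}
(1-2^{-1/n})\,t(\theta,V)\le t(\theta,V/2)\le2^{-1/n}\,t(\theta,V).
\end{equation}

\smallskip\noindent\emph{Step 1: Heights.}
Let $g(\theta,V)=b(\theta,V)-a(\theta,V)$. Fix $V\le|K|/2$ and let $y$ be given by \eqref{capclose} for the volume $2V$. For $V'\in\{V,V/2\}$, the level $b(\theta,V')-y\cdot\theta$ cuts from $K(\theta,2V)$ a volume within $2\tau^nV$ of $V'$. By \eqref{slab},
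\[
|g(\theta,V')-y\cdot\theta|\le\tau\, t(\theta,2V).
\]
So $|g(\theta,V)-g(\theta,V/2)|\le2\tau\, t(\theta,2V)$, and by \eqref{double} we can sum this estimate over the volumes $2^{-j}V$. As $j\to\infty$, the two levels tend to $h_K(\theta)$ and $h_M(\theta)$. Hence $M$ is bounded, and $w=h_M-h_K$ satisfies
\begin{equation}\label{height}
|w(\theta)-g(\theta,V)|\le C\tau\,t(\theta,V)\qquad\text{for }V\le|K|/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: Tilting a cap.}
Fix $\theta$ and $V_0\le|K|$. Write $P=K(\theta,V_0)$, $E_0=E(\theta,V_0)$ and $t_0=t(\theta,V_0)$, and let $y$ be given by \eqref{capclose}. We claim that
\begin{equation}\label{tilt}
|w(\theta+\omega)-y\cdot(\theta+\omega)|\le C\tau t_0\qquad\text{whenever }\operatorname{osc}_P(x\cdot\omega)\le t_0/10 .
\end{equation}
Translating $E$, we may assume $y=0$. Let $d(x)=h_K(\theta)-x\cdot\theta$ denote the depth of a point, and pick $p\in K$ with $d(p)=0$. Set $\theta_s=\theta+s\omega$ for $s\in[0,1]$, and $V=10^{-n}V_0/2$.

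By \eqref{slab}, the set $P\cap\{d\le t_0/10\}$ has volume at least $2V$, and on it $(p-x)\cdot\theta_s\le t_0/5$. On the other hand, if $x\in K$ has depth $t_0/3$, then $(p-x)\cdot\theta_s\ge t_0/3-t_0/10>t_0/5$. The same holds at greater depth, as one sees on the segment from $p$ to $x$. Therefore
\begin{equation}\label{top}
K(\theta_s,2V)\subset P\cap\{d\le t_0/3\},\qquad t(\theta_s,2V)\le t_0 .
\end{equation}
Also, by \eqref{slab} and \eqref{capclose}, $E_0$ contains points of depth greater than $2t_0/3$. Thus
\begin{equation}\label{deep}
E\cap\{d\le2t_0/3\}\subset E_0 .
\end{equation}

Write $E(\theta_s,V)=E\cap H_s$ with $H_s$ a half-space, and let $\phi(s)=|(E\cap H_s)\setminus E_0|$. This function is continuous and $\phi(0)=0$. Suppose $\phi(s)\le V/2$. For small $\tau$ we have $|P\cap H_s|\le V+\tau^nV_0<2V$, so \eqref{top} gives $K\cap H_s\subset K(\theta_s,2V)$. Moreover,
\[
|E\cap H_s\cap P|\ge V/2-\tau^nV_0>\tau^nV .
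\]
Hence the translate of $K(\theta_s,V)$ that approximates $E\cap H_s$ in \eqref{capclose} meets $K(\theta_s,2V)$. By \eqref{top}, this translate has a point of depth at most $t_0/3$, and $d$ oscillates on it by at most $t_0/3$. It therefore lies in $\{d\le2t_0/3\}$, and \eqref{deep} gives $\phi(s)\le\tau^nV$.

By continuity, $\phi\le\tau^nV$ on all of $[0,1]$. So $|K\cap H_1|=|P\cap H_1|$ differs from $V$ by at most $2\tau^nV_0$. Applying \eqref{slab} in $K(\theta_1,2V)$, we find $|g(\theta_1,V)|\le C\tau t_0$. Together with \eqref{height}, this proves \eqref{tilt}.

\smallskip\noindent\emph{Step 3: Pinching.}
Write $D_\omega h(\theta)=h(\theta+\omega)+h(\theta-\omega)-2h(\theta)$. If $x,x'\in K$ have depth at most $t_0$, then
\[
30\,\omega\cdot(x-x')\le D_{30\omega}h_K(\theta)+2t_0 .
\]
For small $\omega$, we may thus apply \eqref{tilt} to $\omega$, $-\omega$ and $0$ in caps whose height $t_0$ decreases to $D_{30\omega}h_K(\theta)$. This yields
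\[
|D_\omega w(\theta)|\le C\tau D_{30\omega}h_K(\theta).
\]
Put $\omega=se$, divide by $s^2$ and let $s\to0$. We obtain $\pm\partial_{ee}w\le\eta\,\partial_{ee}h_K$ as distributions on $\R^n\setminus\{0\}$, with $\eta=C\tau$. The functions $\eta h_K\pm w$ are then convex along lines missing the origin, and so convex by continuity. This proves i).

\smallskip\noindent\emph{Step 4: Density.}
By i), $(1+\eta)K=M+N$ for a compact convex set $N$. In particular $|M\setminus E|\le C\eta|K|$, which gives ii) when $|E\cap H|\ge|K|/2$.

Otherwise we may assume $H=\{x\cdot\theta\ge b\}$ and $0<V:=|E\cap H|<|K|/2$. By \eqref{height}, $h_M(\theta)-b\le(1+\eta)t(\theta,V)$. Translating $M\cap H$ by a point of $N$ that maximizes $x\cdot\theta$ therefore places it inside $(1+\eta)K(\theta,V)$. So $|M\cap H|\le(1+\eta)^nV$, and ii) follows.
\end{proof}

\subsection{Filling the holes}
Holes that have small density in every cap cost a large amount of perimeter. The proof uses Macbeath regions, as in \cite{ELR,BL}; we include the classical facts about them that we need.

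\begin{lem}\label{holes}
Let $M$ be a convex body and $E\subset M$ a set of finite perimeter satisfying Proposition \ref{hull} ii), with $\eta$ small. Then
\[
\Phi_M(E)-n|E|\ge c\,\eta^{-1/n}|M\setminus E| .
\]
\end{lem}
\begin{proof}
For $x\in\operatorname{int}M$, let $B_x=(M-x)\cap(x-M)$ and $Q_x=x+\frac12B_x$. Convexity gives
\begin{equation}\label{macbeath}
\tfrac12B_x\subset B_z\subset\tfrac32B_x\qquad\text{for }z\in Q_x .
\end{equation}
It follows that $z+\frac14B_z\subset\{x\mid z\in Q_x\}\subset z+B_z$. Hence, for every $z\in\operatorname{int}M$,
\begin{equation}\label{overlap}
c\le\int_{\{x\mid z\in Q_x\}}\frac{dx}{|B_x|}\le C .
\end{equation}

Next, $Q_x$ lies in a cap of $M$ of comparable volume. To see this, take $x=0$, let $\theta$ be the barycenter of the polar body $M^\circ$, and let $P=M\cap\{\theta\cdot z\ge-1\}$. Then $B_0\subset P$, because $\theta\in M^\circ$. Since $M^\circ-\theta$ is centered, every $z\in P$ satisfies
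\[
\|-z\|_M+\theta\cdot z\le n(\|z\|_M-\theta\cdot z)\le2n .
\]
Thus $P\subset(2n+1)B_0$. By hypothesis, we conclude that $|Q_x\setminus E|\le C\eta|Q_x|$.

By John's theorem, the relative isoperimetric inequality holds in $Q_x$, for the surface tension $h_{B_x}$, with a dimensional constant. So
\[
\int_{\partial^*E\cap Q_x}h_{B_x}(\nu_E)\dH\ge c|Q_x|^{1/n}|Q_x\setminus E|^{1-1/n}\ge c\,\eta^{-1/n}|Q_x\setminus E| .
\]
For $z\in Q_x$, \eqref{macbeath} gives $h_{B_x}(\nu)\le2(h_M(\nu)-z\cdot\nu)$. Integrating against $dx/|B_x|$ and using \eqref{overlap}, we obtain
\[
\int_{\partial^*E}\big(h_M(\nu_E)-z\cdot\nu_E\big)\dH(z)\ge c\,\eta^{-1/n}|M\setminus E| .
\]
Here we used that the integrand is non-negative on all of $\partial^*E\subset M$. By the divergence theorem, the left-hand side equals $\Phi_M(E)-n|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replace}]
Let $(K',E')$ be the good pair from Lemma \ref{cut}, and let $M$ and $\eta$ be given by Proposition \ref{hull} for this pair. Write $w=h_M-h_{K'}$ and $A=M\setminus E'$. After doubling $\eta$, the function $\eta h_{K'}-w$ is the support function of a body $N$ with non-empty interior, and $(1+\eta)K'=M+N$.

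The function
\[
h_M-h_N=(1-3\eta)h_{K'}+2(\eta h_{K'}+w)
\]
is convex, so $N$ is a Minkowski summand of $M$. Hence $\operatorname{int}M$ is covered by countably many translates $N_j\subset M$ of $N$. For any set $F$ of finite perimeter, the Wulff inequality gives $\Phi_N(F\cap N_j)\ge n|F\cap N_j|$, and therefore
\[
\Phi_N(F\cup N_j)\le\Phi_N(F)+n|N_j\setminus F| .
\]
Adding the $N_j$ to $E'$ one at a time and passing to the limit, we find $\Phi_N(M)\le\Phi_N(E')+n|A|$. Together with Lemma \ref{holes}, this gives
\begin{align*}
(1+\eta)\big(\Phi_{K'}(E')-\Phi_{K'}(M)\big)&=\big(\Phi_M(E')-n|M|\big)+\big(\Phi_N(E')-\Phi_N(M)\big)\\
&\ge(c\,\eta^{-1/n}-2n)|A|\ge4|A|
\end{align*}
if $\kappa_0$ is small.

Let $L\subset M$ be a homothetic copy of $M$ with $|L|=|E'|$. The ratio is at least $1/(1+\eta)$, so $K'$ and $L$ are $2\eta$-pinched. Also $|E'\Delta L|\le2|A|$ and $\Phi_{K'}(L)\le\Phi_{K'}(M)$. Therefore
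\[
\D(K',L)+|E'\Delta L|\le\D(K',E').
\]
Combining this with Lemma \ref{cut} and $|K\setminus K'|=|E\setminus E'|$ completes the proof.
\end{proof}

\section{Sharp Stability for Convex Bodies}\label{secconvex}
\subsection{The oscillation of pinched bodies}
For a pair $(K,E)$ with $K$ centered, set
\begin{equation}\label{I}
I(K,E)=\int_{K\Delta E}\big|\|x\|_K-1\big|\,dx=\int_0^\infty|E\setminus(1+t)K|\,dt+\int_0^1|(1-t)K\setminus E|\,dt .
\end{equation}

\begin{prop}\label{convexbeta}
Let $K,L$ be centered, $\eta$-pinched convex bodies of equal volume, with $0<\eta\le c$. Then $I(K,L)\le(1+C\eta)\D(K,L)$.
\end{prop}
\begin{proof}
Average both support functions over rotations with the same smooth kernel, and add the same small multiple of $|\cdot|$ to each. This preserves pinching. After rescaling, centering and doubling $\eta$, we may therefore assume that $K$ and $L$ are smooth.

We have $(1+\eta)K=L+N$ and $L=(1-\eta)K+N'$, where $N+N'=2\eta K$. Choosing $y\in N'$ with $-y\in N$ gives $(1-\eta)K\subset L-y\subset(1+\eta)K$. Since $L$ is centered, $\pm y\in C\eta K$. Thus $w=h_L-h_K$ satisfies $|w|\le C\eta h_K$.

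Let $K_t=(1-t)K+tL$. The density of $S_{K_t}$ is the determinant of the tangential Hessian of $h_t$, so pinching gives $dS_{K_t}=(1+O(\eta))\,dS_L$. The ratios $h_t/h_L$ and $R_t/R_0$ are $1+O(\eta)$ as well. Put $\ell=\log(h_K/h_L)$. By \eqref{radial} and the Cauchy--Schwarz inequality,
\[
\int\log^2\!\Big(\frac{R_1}{R_0}\Big)R_0^n\,du\le(1+C\eta)\int_0^1\!\!\int\Big(\frac w{h_t}\Big)^2h_t\,dS_{K_t}\,dt\le(1+C\eta)\int\ell^2h_L\,dS_L .
\]
In polar coordinates, we deduce that
\[
I(K,L)=\int R_0^n\int_1^{R_1/R_0}(r-1)r^{n-1}\,dr\,du\le\frac{1+C\eta}2\int\ell^2h_L\,dS_L .
\]
On the other hand, \eqref{logM} with $K$ and $L$ exchanged says that $\int\ell\,h_L\,dS_L\ge0$. Hence
\[
\D(K,L)=\int(e^\ell-1)h_L\,dS_L\ge\int(e^\ell-1-\ell)h_L\,dS_L\ge\frac{1-C\eta}2\int\ell^2h_L\,dS_L .\qedhere
\]
\end{proof}

\subsection{The asymmetry of convex bodies}
For convex bodies of volume one, let $m(K,L)=\frac12\min_y|K\Delta(L+y)|$. We first prove a stability estimate for the Minkowski problem.

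\begin{lem}\label{minkowski}
Let $|K|=|L|=1$ and $\lambda S_K\le S_L\le\mu S_K$ with $\lambda>0$. Then $\lambda\le1\le\mu$ and
\[
\arcsin m(K,L)\le\frac n2\sqrt{\log\mu\,\log(1/\lambda)} .
\]
\end{lem}
\begin{proof}
By averaging both measures over rotations with the same positive kernel and rescaling, we may assume that the bodies are smooth. Let $K_t$ be the centered body of volume one with
\[
S_t:=S_{K_t}=e^{k(t)}\big((1-t)S_K+tS_L\big),\qquad k(0)=k(1)=0 .
\]
Set $z=\dot h_t/h_t$ and $\zeta=d\dot S_t/dS_t$. Write $\langle\cdot\rangle$ for the mean with respect to the probability measure $\frac1nh_t\,dS_t$. Since the volume is constant, $\int\dot h_t\,dS_t=0$ and $\int h_t\,dS_t=n$. Hence $\langle z\rangle=\langle\zeta\rangle=0$ and $\langle\ddot h_t/h_t\rangle=-\langle z\zeta\rangle$.

By \eqref{logM}, the function $s\mapsto\langle\log(h_s/h_t)\rangle$ has a minimum at $s=t$. Its second derivative there is non-negative, which gives
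\begin{equation}\label{local}
\langle z^2\rangle\le\langle\ddot h_t/h_t\rangle=-\langle z\zeta\rangle,\qquad\text{and so}\qquad\langle z^2\rangle\le\langle\zeta^2\rangle .
\end{equation}

The functions $\psi_t=(R_t^n/n)^{1/2}$ form a curve in the unit sphere of $L^2(S^{n-1})$. By \eqref{radial}, its speed is $\frac n2\langle z^2\rangle^{1/2}$. If $\Theta\le\pi/2$ is the angle between $\psi_0$ and $\psi_1$, then
\[
|K_0\Delta K_1|=\int|\psi_0^2-\psi_1^2|\le\|\psi_0-\psi_1\|_2\|\psi_0+\psi_1\|_2=2\sin\Theta .
\]
Therefore
\begin{equation}\label{length}
\arcsin m(K,L)\le\frac n2\int_0^1\langle z^2\rangle^{1/2}\,dt .
\end{equation}

Finally, $\zeta_-(t)\le\zeta\le\zeta_+(t)$, where
\[
\zeta_-=\dot k+\frac{\lambda-1}{1-t+t\lambda},\qquad\zeta_+=\dot k+\frac{\mu-1}{1-t+t\mu}.
\]
Since $\langle\zeta\rangle=0$, we have $\zeta_-\le0\le\zeta_+$. Expanding $\langle(\zeta_+-\zeta)(\zeta-\zeta_-)\rangle\ge0$ gives $\langle\zeta^2\rangle\le\zeta_+|\zeta_-|$. As $\int_0^1\zeta_+=\log\mu$ and $\int_0^1\zeta_-=\log\lambda$, the lemma follows from \eqref{local}, \eqref{length} and the Cauchy--Schwarz inequality.
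\end{proof}

\begin{prop}\label{convexalpha}
If $K,L$ are convex bodies of equal volume with $\D(K,L)\le c|K|$, then
\[
\min_y|K\Delta(L+y)|^2\le2n|K|\,\D(K,L).
\]
\end{prop}
\begin{proof}
We may take $|K|=|L|=1$. Writing $\delta=\D(K,L)/n$, we must show that $m(K,L)^2\le n^2\delta/2$.

\smallskip\noindent\emph{Step 1: The case $n=2$.}
We may assume that the bodies are smooth. In the plane, the body $K_t$ in the preceding proof is a translate of $((1-t)K+tL)/v(t)$, where $v^2=1+2\delta t(1-t)$. Thus
\[
\langle\ddot h_t/h_t\rangle=-\ddot v/v=\delta(2+\delta)/v^4 .
\]
By \eqref{local} and \eqref{length},
\[
m(K,L)\le\int_0^1\frac{\sqrt{\delta(2+\delta)}}{1+2\delta t(1-t)}\,dt=\operatorname{arccosh}(1+\delta)\le\sqrt{2\delta}.
\]

\smallskip\noindent\emph{Step 2: Selecting the Wulff shape.}
Let $n\ge3$ and suppose that the claim fails. By Theorem \ref{FMP}, $m_0=m(K,L)$ is small. Keeping $L$ fixed, minimize
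\[
\frac1n\int h_W\,dS_L-1-\frac2{n^2}\min\{m(W,L),m_0\}^2
\]
over convex bodies $W$ of volume one. The integral controls the diameter of $W$, so a minimizer $W$ exists, and we may assume $0\in\operatorname{int}W$. The minimum is negative, as $W=K$ shows. By the Wulff inequality, $\bar m:=\min\{m(W,L),m_0\}$ is then positive.

Let $g$ be continuous with $\int g\,dS_W=0$, and let $W_t=[h_W+tg]$ for $t>0$. By \eqref{alex}, $|W_t|=1+o(t)$. Both $W$ and $W_t$ lie between $[h_W-tg_-]$ and $[h_W+tg_+]$, so \eqref{alex} also gives
\[
|W\Delta W_t|\le t\int|g|\,dS_W+o(t).
\]
We test minimality with $W_t$ rescaled to volume one, use $h_{W_t}\le h_W+tg$, and repeat with $-g$. This gives
\[
\Big|\int g\,dS_L\Big|\le\Lambda\int|g|\,dS_W,\qquad\Lambda=\frac{2\bar m}n .
\]
By the Hahn--Banach theorem, $S_L$ has a density with respect to $S_W$ which differs from a constant by at most $\Lambda$. So $\lambda S_W\le S_L\le\mu S_W$ with $\mu-\lambda=2\Lambda$. Since $\int h_W\,dS_L\ge n$, we have $\mu\ge1$, and hence $\lambda>0$.

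\smallskip\noindent\emph{Step 3: Deriving a contradiction.}
By Lemma \ref{minkowski}, we can write $\mu=1+\Lambda-s$ and $\lambda=1-\Lambda-s$ with $|s|\le\Lambda$. Taylor expansion gives
\[
\log\mu\,\log\frac1\lambda=(\Lambda^2-s^2)\Big(1+s+\frac5{12}\Lambda^2+\frac{11}{12}s^2+O(\Lambda^3)\Big)\le\Lambda^2+\frac23\Lambda^4+C\Lambda^5,
\]
where we used $\Lambda^2|s|-(1-\Lambda^2)s^2\le\Lambda^4/4+C\Lambda^6$. Lemma \ref{minkowski} now yields
\[
\bar m+\frac{\bar m^3}6\le\arcsin\bar m\le\bar m+\frac4{3n^2}\bar m^3+C\bar m^4 .
\]
For $n\ge3$ we have $4/(3n^2)\le4/27<1/6$. This is impossible for small $\bar m>0$.
\end{proof}

\section{Proof of the Main Result}\label{secmain}
\subsection{Sets close to the Wulff shape}
We first transfer Proposition \ref{convexbeta} to sets whose boundary lies in a thin shell.

\begin{lem}\label{shell}
For $0<\eps<1/2$ there is $\rho_0(n,\eps)>0$ with the following property. Let $K$ be centered and $|E|=|K|=1$. Suppose that $(1-\rho_0)K\subset E\subset(1+\rho_0)K$ and $\D(K,E)\le\rho_0$. Then for some $y$,
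\[
(1-\eps)K\subset E-y\subset(1+\eps)K\qquad\text{and}\qquad I(K,E-y)\le(1+\eps)\D(K,E).
\]
\end{lem}
\begin{proof}
We apply Theorem \ref{replace}, with $\kappa=\kappa(n,\eps)$ so small that the factor in Proposition \ref{convexbeta} is at most $1+\eps$. Write $\D=\D(K,E)$ and $\D'=\D(K',L)$, so that
\[
\ell:=|K\setminus K'|+|E\Delta L|\le\frac2\kappa(\D-\D')\le\frac{2\rho_0}\kappa .
\]
The barycenter $x'$ of $K'$ lies in $C\ell K$. Since $L\subset(1+\rho_0)K$, the barycenter of $L$ lies in $C(\rho_0/\kappa)K$. Let $y$ be such that $L-y$ has barycenter $x'$. Then
\[
(1-T)K\subset E-y\subset(1+T)K,\qquad T=C\rho_0/\kappa ,
\]
so only the values $t\le T$ contribute to $I(K,E-y)$ in \eqref{I}.

For such $t$, the bodies $(1\pm t)K$ and $x'+(1\pm t)(K'-x')$ differ by a set of measure at most $C\ell$. Also $|E\Delta L|\le\ell$. Hence, by Proposition \ref{convexbeta},
\[
I(K,E-y)\le I(K'-x',L-y-x')+CT\ell\le(1+\eps)\D'+C\rho_0\kappa^{-2}(\D-\D').
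\]
It suffices to take $\rho_0\le c\,\eps\kappa^2$.
\end{proof}

The next lemma reduces the general case to this one by a standard truncation, as in \cite{FuMP}. We keep track of the constant, because a hole near the origin contributes to $\gamma$ at the same order as to the perimeter.

\begin{lem}\label{trunc}
Let $|E|=|K|=1$ and $0<\rho<1/2$. Suppose that $|E\Delta K|$ is small in terms of $n,\sigma,\rho$. Then there are $r_1\in(1-\rho,1)$ and $r_2\in(1,1+\rho)$ such that the sets $A=r_1K\setminus E$, $B=E\setminus r_2K$ and $F=(E\cup A)\setminus B$ satisfy
\[
\Phi(F)\le\Phi(E)-(n-\rho)\big(|A|^{1-1/n}+|B|^{1-1/n}\big).
\]
\end{lem}
\begin{proof}
Let $K_0=K-\bar x$. From $K_0\subset\sigma K$ and $K\subset(n+1)K_0$, we get $f(\nu)+f(-\nu)\le C_\sigma f(\nu)$ with $C_\sigma=C(n,\sigma)$. Let $u(r)=|rK\setminus E|$ and $v(r)=|E\setminus rK|$. By the coarea formula, for almost every $r$,
\[
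u'(r)=\int_{\partial(rK)\setminus E}f(\nu_{rK})\dH,\qquad -v'(r)=\int_{\partial(rK)\cap E}f(\nu_{rK})\dH .
\]
Splitting $\partial^*E$ along $\partial(r_1K)$ and $\partial(r_2K)$, we find for almost every $r_1<r_2$ that
\[
\Phi(F)+\Phi(-A)+\Phi(B)\le\Phi(E)+C_\sigma\big(u'(r_1)+|v'(r_2)|\big).
\]

If $C_\sigma u'>\rho\,u^{1-1/n}$ almost everywhere on $(1-\rho,1)$, then integrating gives $u(1)^{1/n}\ge\rho^2/(nC_\sigma)$. This is excluded when $|E\Delta K|$ is small. So we can choose $r_1$ with $C_\sigma u'(r_1)\le\rho|A|^{1-1/n}$. In the same way we choose $r_2$ with $C_\sigma|v'(r_2)|\le\rho|B|^{1-1/n}$. The Wulff inequality for $-A$ and $B$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
In parts i) and ii) we rescale so that $|E|=|K|=1$, and write $\D=\D(K,E)=n\delta_\Phi(E)$.

\begin{proof}[Proof of i)]
In this proof constants may also depend on $\sigma$. Fix $0<\eps<1/(2\sigma)$. We choose $\rho\le\eps$ small in terms of $n$ and $\eps$, and then assume $\D$ small in terms of $n,\sigma,\eps$.

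\smallskip\noindent\emph{Step 1: Truncating.}
By Theorem \ref{FMP}, we may translate $E$ so that $|E\Delta K|\le C\sqrt\D$. Let $A,B,F$ be given by Lemma \ref{trunc}, and set $q=|A|^{1-1/n}$. The Wulff inequality gives $\Phi(F)\ge n-n|B|$, so
\[
(n-\rho)\big(q+|B|^{1-1/n}\big)\le\D+n|B| .
\]
Since $|B|$ is small, it follows that $q\le C\D$ and $|A|+|B|\le C\D^{n/(n-1)}$. The set $F^*=|F|^{-1/n}F$ therefore satisfies
\begin{equation}\label{Dstar}
\D(K,F^*)\le\D-(n-\rho)q+C\D^{n/(n-1)} .
\end{equation}
Moreover $\gamma(F)\le\gamma(E)+\gamma(A)$ and $(n-1)\gamma(A)\le nq$. So \eqref{beta} gives
\begin{equation}\label{betastar}
n\beta_\Phi(E)^2\le\D+nq+(n-1)\big(\gamma(K)-\gamma(F^*)\big)+C\D^{n/(n-1)} .
\end{equation}

\smallskip\noindent\emph{Step 2: Estimating $\gamma(F^*)$.}
We have $(1-2\rho)K\subset F^*\subset(1+2\rho)K$. Since $K\subset(n+1)K_0$, with $K_0=K-\bar x$, the set $F^*-\bar x$ lies between the bodies $(1\pm2(n+1)\rho)K_0$. So Lemma \ref{shell} applies to the pair $(K_0,F^*-\bar x)$ and gives a translation $y$.

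The identities
\[
f_*(x)-1=\max_\nu\frac{x\cdot\nu-f(\nu)}{f(\nu)},\qquad\|x-\bar x\|_{K_0}-1=\max_\nu\frac{x\cdot\nu-f(\nu)}{h_{K_0}(\nu)}
\]
and the bound $h_{K_0}\le\sigma f$ show that $|f_*(x)-1|\le\sigma\big|\|x-\bar x\|_{K_0}-1\big|$. In particular $f_*\ge1-\sigma\eps$ on $K\Delta(F^*-y)$. By \eqref{gamma} and Lemma \ref{shell},
\[
\gamma(K)-\gamma(F^*)\le\sigma'\,\D(K,F^*),\qquad\sigma'=\frac{\sigma(1+\eps)}{1-\sigma\eps}.
\]

\smallskip\noindent\emph{Step 3: Conclusion.}
Insert this bound and \eqref{Dstar} into \eqref{betastar}. Since $(n-1)\sigma'\ge1$, the terms containing $q$ add up to at most $\rho q\le C\eps\D$. Hence
\[
n\beta_\Phi(E)^2\le\big(1+(n-1)\sigma'+C\eps+C\D^{1/(n-1)}\big)\D .
\]
As $\D=n\delta_\Phi(E)$ and $\eps$ is arbitrary, this proves i).
\end{proof}

\begin{proof}[Proof of ii)]
Apply Theorem \ref{replace} with $\kappa=\kappa_0$, and let $\D'=\D(K',L)\le\D$. Since $1/2\le|K'|\le1$, Proposition \ref{convexalpha} and the triangle inequality give
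\[
\alpha_\Phi(E)\le\sqrt{2n\D'}+|K\setminus K'|+|E\Delta L|\le\sqrt{2n\D'}+\frac2{\kappa_0}(\D-\D').
\]
Now $\D-\D'\le2\sqrt\D\,(\sqrt\D-\sqrt{\D'})$. So if $4\sqrt\D\le\kappa_0\sqrt{2n}$, the right-hand side is at most $\sqrt{2n\D}$. This says that $\alpha_\Phi(E)^2\le2n^2\delta_\Phi(E)$.
\end{proof}

\begin{proof}[Proof of iii)]
Let $K=[-1,1]^n$ and $E_t=\prod_i[-e^{ts_i},e^{ts_i}]$, where $\sum_is_i=0$ and $t\downarrow0$. Then $|E_t|=|K|$ and
\[
\delta_\Phi(E_t)=\frac1n\sum_ie^{-ts_i}-1=\frac{t^2}{2n}\sum_is_i^2+O(t^3).
\]
For every $r$, the volume $|E_t\cap(rK+y)|$ is largest at $y=0$. By the layer-cake formula, $y=0$ is then optimal for $\gamma$ as well as for $\alpha_\Phi$.

Outside a set of measure $O(t^2)$, the set $K\Delta E_t$ consists of $2n$ slabs along the facets of $K$. On the two slabs normal to $e_i$ we have $f_*=|x_i|$, and their thickness is $t|s_i|+O(t^2)$. Using \eqref{beta} and \eqref{gamma} after rescaling, we obtain
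\[
\alpha_\Phi(E_t)=t\sum_i|s_i|+O(t^2),\qquad\beta_\Phi(E_t)^2=\delta_\Phi(E_t)+\frac{n-1}n\cdot\frac{t^2}2\sum_is_i^2+O(t^3).
\]
So $\beta_\Phi^2/\delta_\Phi\to n$. Let $k=\lfloor n/2\rfloor$, and take $k$ of the $s_i$ equal to $1/k$ and the others equal to $-1/(n-k)$. Then $\alpha_\Phi^2/\delta_\Phi\to8k(n-k)$, which is $2n^2$ for even $n$ and $2n^2-2$ for odd $n$.
\end{proof}

\end{document}
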